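\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathrm{T}^2}

\begin{document}

\begin{center}
{\LARGE\bf An elementary construction of orbits with non-zero vertical
rotation number for twist maps of the torus\par}
\vskip 0.5truecm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Addas-Zanata proved that an exact twist map of the torus with no rotational
invariant circles has periodic orbits of non-zero vertical rotation number,
and that every number between zero and the vertical rotation number of an
orbit is realized, by two periodic orbits if it is rational and by a compact
invariant set if it is not. We give a short, self-contained proof of these
results and of the positivity of the topological entropy. It rests on one
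lemma, obtained by Perron's method: a real sequence whose second differences
lie between two small positive constants stays at a bounded distance from the
angular coordinates of an orbit. No use is made of Nielsen--Thurston theory or
of Le Calvez's topological theory of twist maps.
\end{abstract}

\noindent{\bf Key words:} twist maps, vertical rotation number, monotone
recurrence relations, sub- and supersolutions.

\section{Introduction and statements of the main results}

A twist map of the cylinder tilts all vertical lines to the same side. In the
exact conservative case, the work of Birkhoff, Aubry and Mather provides
orbits that go around the cylinder at any prescribed speed, and these orbits
remain at a bounded height. If the map descends to the torus, one can also ask
for orbits that climb the cylinder at a prescribed speed. Addas-Zanata
\cite{AZ1} showed that, for small speeds, an invariant circle is the only
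obstruction. Here we derive his theorems from the order properties of real
sequences.

\begin{description}
\item[Notation and definitions]:

1) The coordinates on $\R^2$ and on the cylinder $S^1\times\R$, where
$S^1=\R/\Z$, are $(\phi,I)$. The two projections are $p_1$ and $p_2$.

2) $TQ$ is the set of $C^1$ diffeomorphisms $T$ of $\R^2$ with
$\partial_I(p_1\circ T)>0$ and
\begin{equation}\label{TQ}
T(\phi+a,I+b)=T(\phi,I)+(a+b,b)\qquad\text{for all }a,b\in\Z .
\end{equation}
We write $\widehat T$ and $\overline T$ for the induced maps of the cylinder
and of $\Tor=\R^2/\Z^2$.

3) Let $\mu$ be an absolutely continuous measure on the cylinder, positive on
non-empty open sets. The map $\widehat T$ is \emph{$\mu$-exact} if it
preserves $\mu$ and
$\mu(\widehat T(A)\setminus A)=\mu(A\setminus\widehat T(A))$ whenever $A$ is
open and homeomorphic to the cylinder.

4) A \emph{rotational invariant circle} (R.I.C.) is a homotopically
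non-trivial simple closed curve $\Gamma$ in the cylinder with
$\widehat T(\Gamma)=\Gamma$.

5) By (\ref{TQ}), $F_n=p_2\circ T^n-p_2$ is a continuous function on $\Tor$.
The \emph{vertical rotation number} of $z\in\Tor$ is
$\rho_V(z)=\lim_{n\to\infty}F_n(z)/n$, when the limit exists. A non-empty
compact $\overline T$-invariant set on which $\rho_V$ is an irrational
constant is called \emph{quasi-periodic}.
\end{description}

Throughout the paper, $T\in TQ$ and $\widehat T$ is $\mu$-exact. The next
three statements contain the main results of \cite{AZ1}, which are theorems 3,
4 and 5 there.

\begin{theorem}\label{exist}
Let $k\neq0$ be an integer. Then $T$ has no R.I.C. if and only if
$\overline T$ has a periodic orbit with $\rho_V=k/N$ for some integer $N>0$.
In that case every sufficiently large $N$ will do.
\end{theorem}

A single climbing orbit forces all the slower rational speeds:

\begin{theorem}\label{rational}
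Suppose that some point has $\rho_V=\omega\neq0$. Let $k$ and $N>0$ be
integers with $k/N$ strictly between $0$ and $\omega$. Then $\overline T$ has
at least two periodic orbits with $\rho_V=k/N$. They can be chosen so that
their lifts to the cylinder satisfy $\widehat T^N(z)=z+(0,k)$.
\end{theorem}

It forces the irrational ones as well:

\begin{theorem}\label{irrational}
Suppose that some point has $\rho_V=\omega\neq0$, and let $\omega'$ be
strictly between $0$ and $\omega$. Then there are a non-empty compact
$\overline T$-invariant set $E$ and a constant $B$ such that
$|F_n(z)-n\omega'|\le B$ for all $z\in E$ and $n\ge1$. In particular, if
$\omega'$ is irrational, $E$ is a quasi-periodic set with $\rho_V=\omega'$.
\end{theorem}

The same construction gives the classical fact that appears as theorem 6 of
\cite{AZ1}:

\begin{theorem}\label{entropy}
If $T$ has no R.I.C., then $\overline T$ has positive topological entropy.
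\end{theorem}

In \cite{AZ1} the periodic orbits come from Birkhoff's theorem on regions of
instability and from Le Calvez's separating continua \cite{LC}. The
quasi-periodic sets and the entropy come from puncturing the torus at three
periodic orbits, showing as in \cite{LM} that the resulting isotopy class is
pseudo-Anosov, and adapting results of Handel \cite{H}. Realization theorems
are also known for all homeomorphisms homotopic to a Dehn twist; see Doeff
\cite{D}, whose work is earlier, as well as \cite{AZ2} and the accounts in
\cite{ATG,AZ3}. Our argument needs the twist condition and says nothing about
that larger class.

We work with the recurrence relation satisfied by the angular coordinates of
an orbit. Sub- and supersolutions of such relations were used by Angenent
\cite{A}, who combined their translates to build orbits and to prove positive
entropy; see \cite{ZQ} for later developments. Those papers concern the usual
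rotation number, that is, sequences of linear growth. What we add is the
observation that on the torus a supersolution can be \emph{tilted} by any
integer slope. So a parabola can be enclosed, with a bounded gap at any chosen
point, between a tilted constant subsolution and a tilted supersolution of
faster quadratic growth. This traps an orbit near the parabola (lemma
\ref{shadow}), whether the leading coefficient is rational or not.

All the tools on twist maps are proved below, including the weak form of
Birkhoff's theorem that we need. Brouwer's fixed point theorem is used once,
and only for the last sentence of theorem \ref{rational}.

\section{Basic tools}

For $x,y\in\R$, the twist condition and (\ref{TQ}) show that exactly one point
of the vertical over $x$ is sent to the vertical over $y$. This defines
continuous functions $g,h$ by
$$
T(x,g(x,y))=(y,h(x,y)).
$$
Replacing $(x,y)$ by $(x+a,y+a+b)$, with $a,b\in\Z$, adds $b$ to both $g$ and
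$h$. So $g-(y-x)$ and $h-(y-x)$ are $\Z^2$-periodic, and for some $M$
\begin{equation}\label{M}
|g(x,y)-(y-x)|\le M,\qquad |h(x,y)-(y-x)|\le M .
\end{equation}
In particular $|F_1|\le 2M$, and $\widehat T$ preserves each end of the
cylinder. The function $g$ is strictly increasing in $y$. The function $h$ is
injective in $x$, because $x=p_1\circ T^{-1}(y,h(x,y))$; by (\ref{M}) it is
therefore strictly decreasing in $x$.

For a real sequence $x=(x_n)_{n\in\Z}$ put
$$
\Delta_nx=g(x_n,x_{n+1})-h(x_{n-1},x_n),\qquad
D_nx=x_{n+1}-2x_n+x_{n-1}.
$$
Thus $\Delta_nx$ is \emph{strictly increasing in $x_{n-1}$ and in $x_{n+1}$},
and $|\Delta_nx-D_nx|\le2M$. Inequalities between sequences are meant term by
term. We call $x$ a \emph{subsolution} if $\Delta x\ge0$, a
\emph{supersolution} if $\Delta x\le0$, and a \emph{solution} if
$\Delta x=0$. Solutions correspond to orbits of $T$, through
$z_n=(x_n,g(x_n,x_{n+1}))$.

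The \emph{translates} of $x$ are the sequences
\begin{equation}\label{transl}
y_n=x_{n+m}+a+bn,\qquad m,a,b\in\Z .
\end{equation}
They satisfy $\Delta_ny=\Delta_{n+m}x$, so translation preserves the three
classes. By (\ref{TQ}), two solutions give the same orbit of $\overline T$
exactly when they are translates of each other.

The first lemma is Perron's method for recurrence relations, as in \cite{A}.

\begin{lemma}\label{perron}
(i) If $x\le y$ and $x_n=y_n$, then $\Delta_nx\le\Delta_ny$. If in addition
$x$ is a subsolution and $y$ is a supersolution, then $x=y$.

(ii) The infimum of a family of supersolutions is a supersolution, and the
supremum of a family of subsolutions is a subsolution, provided that all their
terms are finite.

(iii) If a supersolution $U$ lies above some subsolution, then the supremum
$x$ of all subsolutions $\le U$ is a solution.
\end{lemma}

\begin{proof}
(i) The inequality is the monotonicity of $\Delta_n$. Under the additional
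hypothesis it must be an equality, so $x_{n\pm1}=y_{n\pm1}$, and we conclude
by induction.

(ii) Let $U$ be the infimum. Every $u$ in the family satisfies
$g(u_n,U_{n+1})-h(U_{n-1},u_n)\le\Delta_nu\le0$. Letting $u_n$ approach $U_n$
gives $\Delta_nU\le0$. The case of a supremum is symmetric.

(iii) By (ii), $x$ is a subsolution. If $\Delta_nx>0$, then $x_n<U_n$ by (i).
A small increase of $x_n$ preserves these two inequalities, increases
$\Delta_{n\pm1}x$ and leaves the other terms of $\Delta x$ unchanged. This
contradicts the maximality of $x$.
\end{proof}

Exactness will be used only in the following form. If $A$ is open and
homeomorphic to the cylinder, then
\begin{equation}\label{exact}
\widehat T(A)\subset A\quad\Longrightarrow\quad
\widehat T(\overline A)=\overline A .
\end{equation}
Indeed, $\mu(A\setminus\widehat T(A))=0$, so $\widehat T(A)$ is dense in $A$.

\begin{lemma}\label{const}
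Some constant sequence $c$ is a subsolution.
\end{lemma}

\begin{proof}
Otherwise $g(\phi,\phi)<h(\phi,\phi)$ for all $\phi$. The map $\widehat T$
sends the graph of the first function onto the graph of the second. As it
preserves the ends, it sends $A=\{I>g(\phi,\phi)\}$ onto
$\{I>h(\phi,\phi)\}$, which contradicts (\ref{exact}).
\end{proof}

A \emph{chain} of length $L\ge1$ is a finite sequence $x_0,\dots,x_L$ with
$\Delta_nx\le0$ for $0<n<L$. It describes a piece of orbit that is allowed to
drop vertically between iterations. Its \emph{gain} is the total change of
height, $h(x_{L-1},x_L)-g(x_0,x_1)$.

The next lemma is a weak form of Birkhoff's theorem. The device of restoring a
subgraph after each iteration is not new; compare Katznelson and Ornstein
\cite{KO}.

\begin{lemma}\label{birk}
If $T$ has no R.I.C., there are chains of arbitrarily large gain.
\end{lemma}

\begin{proof}
In the cylinder, let
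$$
A_0=\{I<0\},\qquad
A_{j+1}=\bigcup_{r\ge0}\bigl(\widehat T(A_j)-(0,r)\bigr),\qquad
A=\bigcup_{j\ge0}A_j .
$$
The set $A$ is open, is stable under downward translations, and satisfies
$\widehat T(A)\subset A$. By induction on $L\ge1$, each point of $A_L$ is of
the form $(x_L,I)$ with $I\le h(x_{L-1},x_L)$, for some chain with
$g(x_0,x_1)<0$.

Suppose that the gains are bounded above. Then so is $A$. The continuous map
$(\phi,I)\mapsto\bigl(\phi,\,I+1/\mathrm{dist}((\phi,I),A^c)\bigr)$ takes each
vertical half-line of $A$ increasingly onto a whole vertical, so $A$ is
homeomorphic to the cylinder. By (\ref{exact}), $\overline A$ is invariant.
Now $\overline A=\{I\le\psi(\phi)\}$ for an upper semicontinuous $1$-periodic
function $\psi$, and invariance means that
$$
g(x,y)\le\psi(x)\iff h(x,y)\le\psi(y).
$$
Fix $t\in\R$ and choose $t_-,t_+$ with $h(t_-,t)=\psi(t)=g(t,t_+)$. Using this
equivalence twice in each line, we get
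$$
\begin{array}{lll}
\text{for }x\ge t: & h(x,t_+)\le h(t,t_+)\le\psi(t_+), &
\text{so }\ \psi(x)\ge g(x,t_+);\\[2pt]
\text{for }x\le t: & g(t_-,x)\le g(t_-,t)\le\psi(t_-), &
\text{so }\ \psi(x)\ge h(t_-,x).
\end{array}
$$
Both lower bounds tend to $\psi(t)$ as $x\to t$. Hence $\psi$ is continuous,
and its graph, the boundary of $\overline A$, is a R.I.C.
\end{proof}

\section{Proofs}

Replacing $T$ by $z\mapsto-T(-z)$, and $\mu$ by its reflection, preserves the
hypotheses and changes the sign of the vertical rotation numbers. So we assume
from now on that $k$ and $\omega$ are positive.

We say that a sequence $u$ has \emph{acceleration} $\gamma$ if
$u_n=\gamma n^2/2+O(|n|)$ as $n\to\pm\infty$. For integers $k,s$ and $N>0$,
let $X(k,N,s)$ be the set of sequences fixed by the translation
$$
(\sigma x)_n=x_{n+N}-kn-s .
$$
Its elements are the sums of an $N$-periodic sequence and the parabola
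\begin{equation}\label{parab}
P_n=\frac{k}{2N}\,n(n-N)+\frac sN\,n,\qquad\text{for which }D_nP=\frac kN .
\end{equation}
So every $x\in X(k,N,s)$ has acceleration $k/N$, and $\Delta x$ is
$N$-periodic. If $x$ is a solution, its orbit satisfies
$\widehat T^N(z)=z+(0,k)$; it is periodic on the torus, with $\rho_V=k/N$.

First we close up a chain, at the cost of one step and a bounded loss of
height.

\begin{lemma}\label{close}
If a chain of length $L$ has gain at least $k+2M+1$, where $k\in\Z$, then
there is a supersolution of acceleration $k/(L+1)$. Consequently:

(a) if $T$ has no R.I.C., there is a supersolution of acceleration $\gamma>0$;

(b) if some point has $\rho_V=\omega>\omega'$, there is a supersolution of
acceleration $\gamma>\omega'$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_L$ be the chain. Put $N=L+1$ and $J=g(x_0,x_1)+k$, and choose
$s\in\Z$ with
$$
J+M\le x_0+s-x_L<J+M+1 .
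$$
Extend the chain to a sequence $x\in X(k,N,s)$. Then $x_N=x_0+s$ and
$x_{N+1}=x_1+k+s$, so by (\ref{M})
$$
g(x_L,x_N)\le J+2M+1\le h(x_{L-1},x_L),\qquad
g(x_N,x_{N+1})=J\le h(x_L,x_N).
$$
Thus $\Delta_nx\le0$ for $n=1,\dots,N$, and by periodicity for all $n$.

Now (a) follows from lemma \ref{birk}, with $k=1$. For (b), the first $L$
steps of the given orbit form a chain of gain $\omega L+o(L)$, so we can take
$k=\omega L+o(L)$ and $L$ large.
\end{proof}

The following lemma is the center of the argument.

\begin{lemma}\label{shadow}
Let $u$ be a supersolution of acceleration $\gamma$, and let
$0<\alpha\le\beta<\gamma$. There is a constant $C$ such that, for every
sequence $P$ with $\alpha\le DP\le\beta$, some solution $x$ satisfies
$|x_n-P_n|\le C$ for all $n$. If $P\in X(k,N,s)$, we can take
$x\in X(k,N,s)$.
\end{lemma}

\begin{proof}
Let $c$ be given by lemma \ref{const}. Since $\alpha>0$ and $\beta<\gamma$,
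after adding integers to $c$ and $u$ we have
$$
c\le\tfrac12\alpha j^2-|j|,\qquad u_j\ge\tfrac12\beta j^2+|j|+1
\qquad\text{for all }j\in\Z .
$$
Put $C=u_0-c$. Given $P$ and $m\in\Z$, let $d=(P_{m+1}-P_{m-1})/2$. Summing
the inequalities $\alpha\le DP\le\beta$ twice, starting from
$P_{m\pm1}-P_m\mp d=\frac12D_mP$, gives
$$
\tfrac12\alpha j^2\le P_{m+j}-P_m-dj\le\tfrac12\beta j^2 .
$$
So the integers $a=\lfloor P_m\rfloor$ and $b=\lfloor d\rfloor$ satisfy
\begin{equation}\label{trap}
c+a+bj\ \le\ P_{m+j}\ \le\ u_j+a+bj\qquad\text{for all }j\in\Z .
\end{equation}
As sequences in $n=m+j$, the left side is a subsolution and the right side is
a supersolution.

Let $U$ be the infimum of all supersolutions $\ge P$, and let $x$ be the
supremum of all subsolutions $\le U$. Both families are non-empty by
(\ref{trap}), and $x$ is a solution by lemma \ref{perron}. These definitions
do not involve $m$, and for each $m$, (\ref{trap}) gives
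$$
c+a\le x_m\le U_m\le u_0+a .
$$
The number $P_m$ lies in the same interval, so $|x_m-P_m|\le C$.

Finally, $\sigma$ and $\sigma^{-1}$ preserve the order, the subsolutions and
the supersolutions. So if $\sigma$ fixes $P$, it fixes $U$, and then $x$.
\end{proof}

Let $z\in\Tor$ be the initial point of the orbit just found. By (\ref{M}), the
height $g(x_n,x_{n+1})$ is within $M+2C$ of $P_{n+1}-P_n$. Hence, with
$B=2M+4C$,
\begin{equation}\label{dev}
\Bigl|F_n(\overline T^{\,m}(z))-\sum_{j=m+1}^{m+n}D_jP\Bigr|\le B
\qquad\text{for all }m\in\Z,\ n\ge1 .
\end{equation}

\begin{proof}[Proof of theorem \ref{exist}]
If there is a R.I.C., every point of the cylinder lies between two of its
integer vertical translates. So does the whole orbit of the point, because
$\widehat T$ preserves these curves and the ends. Thus $\rho_V\equiv0$.

If there is none, take $\gamma>0$ from lemma \ref{close}(a). For any
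$N>k/\gamma$, lemma \ref{shadow} applied to the parabola (\ref{parab}) gives a
solution in $X(k,N,0)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rational}]
Lemma \ref{close}(b) gives a supersolution $u$ of acceleration $\gamma>k/N$.
By lemma \ref{shadow}, $X(k,N,s)$ contains a solution for every $s\in\Z$. Note
that the translation (\ref{transl}) sends $X(k,N,s)$ to $X(k,N,s+km+bN)$.

\medskip
Case I) $\gcd(k,N)>1$.

Here $km+bN$ is never $1$, so solutions in $X(k,N,0)$ and in $X(k,N,1)$ give
different orbits of $\overline T$. As $k/N=2k/2N$, this already yields two
periodic orbits for every rational number in $(0,\omega)$. The remaining case
serves only to control their period.

\medskip
Case II) $\gcd(k,N)=1$.

Fix a solution $x$ in $X=X(k,N,0)$. If a translate $y$ of $x$ lies in $X$,
then $km+bN=0$, so $N$ divides $m$. Then $y_n-x_n$ is an affine function of
$n$ with integer coefficients, and being periodic it is an integer constant.
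So it is enough to find a solution in $X$ that is not in $x+\Z$. For this we
use a subsolution and a supersolution that need not be ordered, an idea that
goes back to Amann, Ambrosetti and Mancini \cite{AAM}.

Since $0<k/N<\gamma$, the extrema $\min(u-x)$ and $\max(c-x)$ are attained,
and by lemma \ref{perron}(i) neither is an integer. Adding integers to $u$ and
$c$, we place both in $(0,1)$. Let
$$
U=\inf_{j\in\Z}\sigma^ju,\qquad V=\sup_{j\in\Z}\sigma^jc .
$$
We have $(\sigma^ju-x)_n=(u-x)_{n+jN}$, and likewise for $c$. So $U\in X$ is a
supersolution, $V\in X$ is a subsolution, and $\min(U-x)$ and $\max(V-x)$ lie
in $(0,1)$. For $y\in X$ and $t\in[0,1]$ put
$$
\ell(y,t)=(1-t)\min(U-y)+t\max(V-y).
$$
Then $\ell(y+r,t)=\ell(y,t)-r$ for $r\in\R$, and $0<\ell(x,t)<1$. Hence any
solution $y\in X$ with $\ell(y,t)=0$ for some $t$ lies outside $x+\Z$.

Let $W$ be the finite-dimensional space of $N$-periodic sequences of mean
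zero; $D$ is a linear automorphism of $W$. Given $(w,t)\in W\times[0,1]$, let
$y=x+w+\ell(x+w,t)$, so that $y\in X$ and $\ell(y,t)=0$. Let $\lambda$ be the
mean of the periodic sequence $\Delta y$, and define a continuous map of
$W\times[0,1]$ to itself by
$$
\Phi(w,t)=\Bigl(w-D^{-1}(\Delta y-\lambda),\ \
\max\{0,\min\{1,t-\lambda\}\}\Bigr).
$$
The sequence $\Delta y-Dw=(\Delta y-Dy)+Dx$ is bounded by $4M$ and has mean
$\lambda$. So the first component of $\Phi$, which equals
$-D^{-1}(\Delta y-Dw-\lambda)$, is bounded, and Brouwer's theorem gives a
fixed point. At this point $\Delta_ny=\lambda$ for all $n$.

If $\lambda>0$, then $t=0$, so $\min(U-y)=0$. At an index where $y_n=U_n$,
lemma \ref{perron}(i) gives $\lambda\le\Delta_nU\le0$, a contradiction. If
$\lambda<0$, then $t=1$ and $\max(V-y)=0$, which in the same way gives
$\lambda\ge\Delta_nV\ge0$. So $\lambda=0$, and $y$ is the required solution.
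\end{proof}

\begin{proof}[Proof of theorem \ref{irrational}]
By lemma \ref{close}(b), lemma \ref{shadow} applies to $P_n=\omega'n^2/2$. By
(\ref{dev}), the inequalities $|F_n-n\omega'|\le B$ hold along a whole orbit
of $\overline T$. As each $F_n$ is continuous, they hold on the closure $E$ of
this orbit.
\end{proof}

\begin{proof}[Proof of theorem \ref{entropy}]
Take $\gamma$ from lemma \ref{close}(a), fix $0<\alpha<\beta<\gamma$, and
choose an integer $L$ with $L(\beta-\alpha)\ge2B+1$. Given
$e\in\{\alpha,\beta\}^{\Z}$, let $P$ satisfy $D_jP=e_i$ for $iL<j\le(i+1)L$.
By (\ref{dev}) there is $z_e\in\Tor$ with
$|F_L(\overline T^{\,iL}(z_e))-Le_i|\le B$ for all $i$. If $e_i\neq e_i'$, the
values of $F_L$ at $\overline T^{\,iL}(z_e)$ and $\overline T^{\,iL}(z_{e'})$
differ by at least $1$. By uniform continuity, these points are at distance at
least some $\delta>0$ that depends only on $F_L$. So for every $r$ there is an
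$(rL,\delta)$-separated set of $2^r$ points, and the entropy is at least
$(\log2)/L$.
\end{proof}

\section{Examples and applications}

The construction is explicit for the following two families, both considered
in \cite{AZ1}.

\medskip
1) For the standard map $I'=I-\frac{\kappa}{2\pi}\sin2\pi\phi$,
$\phi'=\phi+I'$, with $\kappa>0$, we have
$$
\Delta_nx=D_nx+\frac{\kappa}{2\pi}\sin2\pi x_n,\qquad
M=\frac{\kappa}{2\pi},\qquad c=0 .
$$
Suppose that one chain of length $L$ has gain at least $2+\kappa/\pi$; this is
a finite list of inequalities. By lemma \ref{close} and the proofs above, the
conclusions of theorems \ref{rational} and \ref{irrational} then hold for
every number in $(0,\frac1{L+1})$. An explicit criterion of a similar kind,
stated for true orbits of homeomorphisms homotopic to a Dehn twist, is given
in \cite{ATG}.

\medskip
2) Let $f$ be a lift of an orientation preserving $C^2$ diffeomorphism of the
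circle. The map $I'=I-\log f'(\phi)$, $\phi'=f(\phi)+I'$ is exact for the
measure $e^I\,d\phi\,dI$. Here $h(x,y)=y-f(x)$ and
$g(x,y)=h(x,y)+\log f'(x)$, and any $c$ with $f'(c)\ge1$ is a constant
subsolution.

\begin{thebibliography}{99}

\bibitem{AZ1} S. Addas-Zanata, On the existence of a new type of periodic and
quasi-periodic orbits for twist maps of the torus, {\it Nonlinearity} {\bf 15}
(2002); arXiv:math/0207133.

\bibitem{AZ2} S. Addas-Zanata, Some extensions of the Poincar\'e--Birkhoff
theorem to the cylinder and a remark on mappings of the torus homotopic to
Dehn twists, {\it Nonlinearity} {\bf 18} (2005).

\bibitem{AZ3} S. Addas-Zanata, On $C^r$-generic twist maps of $\Tor$,
arXiv:2507.22190.

\bibitem{ATG} S. Addas-Zanata, F. A. Tal and B. A. Garcia, Dynamics of
homeomorphisms of the torus homotopic to Dehn twists, {\it Ergodic Theory
Dynam. Systems} {\bf 34} (2014); arXiv:1111.5561.

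\bibitem{AAM} H. Amann, A. Ambrosetti and G. Mancini, Elliptic equations with
noninvertible Fredholm linear part and bounded nonlinearities, {\it Math. Z.}
{\bf 158} (1978).

\bibitem{A} S. B. Angenent, Monotone recurrence relations, their Birkhoff
orbits and topological entropy, {\it Ergodic Theory Dynam. Systems} {\bf 10}
(1990), 15--41.

\bibitem{D} E. Doeff, Rotation measures for homeomorphisms of the torus
homotopic to a Dehn twist, {\it Ergodic Theory Dynam. Systems} {\bf 17}
(1997).

\bibitem{H} M. Handel, The rotation set of a homeomorphism of the annulus is
closed, {\it Comm. Math. Phys.} {\bf 127} (1990).

\bibitem{KO} Y. Katznelson and D. S. Ornstein, Twist maps and Aubry--Mather
sets, in {\it Lipa's Legacy}, Contemp. Math. {\bf 211}, Amer. Math. Soc.,
1997.

\bibitem{LC} P. Le Calvez, Propri\'et\'es dynamiques des diff\'eomorphismes de
l'anneau et du tore, {\it Ast\'erisque} {\bf 204} (1991).

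\bibitem{LM} J. Llibre and R. S. MacKay, Rotation vectors and entropy for
homeomorphisms of the torus isotopic to the identity, {\it Ergodic Theory
Dynam. Systems} {\bf 11} (1991).

\bibitem{ZQ} T. Zhou and W.-X. Qin, Pseudo solutions, rotation sets, and
shadowing rotations for monotone recurrence relations, {\it Math. Z.}
{\bf 297} (2021), 1673--1692.

\end{thebibliography}

\end{document}
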